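\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry,stmaryrd}

\title{The box product and formal multiple $q$-zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fil}{Fil}

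\begin{document}

\begin{abstract}
The box product is the part of smallest depth of the stuffle product. Brindle introduced it to describe how the stuffle product and duality remove zeros from the index of a multiple $q$-zeta value. He conjectured the dimension of the space spanned by box products, as well as the relations among them. We prove these conjectures over the integers. We also determine the rank for all values of the parameters, including those outside the conjectured range. The proof identifies box products with multiples of quasisymmetric polynomials and uses quasisymmetric divided differences. As an application, we show that formal multiple $q$-zeta values and formal multiple Eisenstein series are spanned by words satisfying a ballot condition.
\end{abstract}

\maketitle

\section{Introduction}

In this note we determine the linear relations among box products, which arise as leading terms of relations among multiple $q$-zeta values. We begin with the $q$-series, and then state the conjectures and our results in Sections~\ref{sec:introbox} and~\ref{sec:introzeros}.

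\subsection{Multiple $q$-zeta values}
For integers $k_1\geq 1$ and $k_2,\dots,k_l\geq 0$, the \emph{multiple $q$-zeta values} in the model of Schlesinger and Zudilin are the series
\[
\zeta_q(k_1,\dots,k_l)=\sum_{n_1>\dots>n_l>0}\ \prod_{i=1}^l\Bigl(\frac{q^{n_i}}{1-q^{n_i}}\Bigr)^{k_i}\in\Z\llbracket q\rrbracket .
\]
We encode an index by the word $u_{k_1}\cdots u_{k_l}$ in the letters $u_0,u_1,u_2,\dots$. For $\eps\in\{0,1\}$ put
\[
u_i\diamond u_j=\begin{cases}u_{i+j}&\text{if } ij>0,\\ \eps\, u_{i+j}&\text{if } ij=0.\end{cases}
\]
The associated quasi-shuffle product $\ast$ has the empty word as its unit and satisfies
\begin{equation}\label{eq:stuffle}
av\ast bw=a(v\ast bw)+b(av\ast w)+(a\diamond b)(v\ast w)
\end{equation}
for letters $a,b$ and words $v,w$. It is commutative and associative~\cite{H}. The integral linear combinations of words not starting in $u_0$ form a subring $\U$. On $\U$ we have the linear involution
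\begin{equation}\label{eq:tau}
\tau\bigl(u_{k_1}u_0^{m_1}\cdots u_{k_d}u_0^{m_d}\bigr)=u_{m_d+1}u_0^{k_d-1}\cdots u_{m_1+1}u_0^{k_1-1}\qquad(k_i\geq 1,\ m_i\geq 0).
\end{equation}
Let $\cZ_\eps$ be the quotient of $(\U,\ast)$ by the ideal generated by all $\tau(w)-w$.

For $\eps=1$ the map $\zeta_q$ is a $\tau$-invariant ring homomorphism (see~\cite{Z}), and $\Q\otimes\cZ_1$ is the algebra of \emph{formal multiple $q$-zeta values} studied in~\cite{Br}. For $\eps=0$ we obtain the balanced setup of Burmester~\cite{Bu}. In that case $\Q\otimes\cZ_0$ is isomorphic to the algebra of \emph{formal multiple Eisenstein series} of Bachmann and van Ittersum~\cite{BI}.

Bachmann~\cite{Ba} conjectured that the indices without zeros suffice to span all multiple $q$-zeta values. For the $q$-series this is proved in~\cite{HMW}. It is a separate question which zeros can be removed using only $\ast$ and $\tau$. Brindle~\cite{Br} treated this question in small cases, and his approach to the general case led him to the following combinatorial problem.

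\subsection{The box product}\label{sec:introbox}
For a composition $\alpha=(\alpha_1,\dots,\alpha_r)$, that is, a possibly empty tuple of positive integers, write $\ell(\alpha)=r$, $|\alpha|=\alpha_1+\dots+\alpha_r$ and $u_\alpha=u_{\alpha_1}\cdots u_{\alpha_r}$. These words span a subring $\h\subset\U$, which does not depend on $\eps$. The \emph{box product} $u_\alpha\boxast u_\lambda$ is the part of $u_\alpha\ast u_\lambda$ consisting of the words of length $\ell(\lambda)$, and it is extended bilinearly. For example,
\[
u_1u_2\boxast u_1u_1u_1=u_2u_3u_1+u_2u_1u_3+u_1u_2u_3 .
\]
For $v,v',w\in\h$ one has
\begin{equation}\label{eq:assoc}
(v\ast v')\boxast w=v\boxast(v'\boxast w).
\end{equation}
Given $z,d,s\geq1$, we consider the abelian group
\[
\cS_{z,d,s}=\bigl\langle\, u_\alpha\boxast u_\lambda \bigm| \ell(\alpha)\geq s,\ \ell(\lambda)=d,\ |\alpha|+|\lambda|=z+d\,\bigr\rangle_\Z .
\]
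It is contained in the span $\mathcal W_{z,d}$ of the $\binom{z+d-1}{z}$ words $u_\lambda$ with $\ell(\lambda)=d$ and $|\lambda|=z+d$. Restated in our notation, Brindle's conjectures are the following.

\begin{conjecture}[\cite{Br}]\label{conj}
Let $1\leq s\leq z\leq d$.
\begin{enumerate}[{\upshape(i)}]
\item The group $\cS_{z,d,s}$ has rank $\binom{z+d-1}{z-s}$.
\item All linear relations among the generators of $\cS_{z,d,1}$ follow from~\eqref{eq:assoc}.
\end{enumerate}
\end{conjecture}

Our first result gives the rank without any restriction on the parameters. It involves the ballot numbers
\[
b_{d,j}=\binom{d+j-1}{j}-\binom{d+j-1}{j-1}\qquad(0\leq j\leq d),
\]
whose sum is the Catalan number $C_d=\frac1{d+1}\binom{2d}{d}$.

\begin{theorem}\label{thm:rank}
For all $z,d,s\geq1$ the group $\cS_{z,d,s}$ is a direct summand of $\mathcal W_{z,d}$, and
\begin{equation}\label{eq:rank}
\sum_{z\geq1}\rk\cS_{z,d,s}\;t^z=\sum_{\substack{r\geq s,\ j\geq0\\ r+j\leq d}}b_{d,j}\,\frac{t^{r+j}}{(1-t)^r}.
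\end{equation}
In particular, Conjecture~\ref{conj}\textup{(i)} holds, and $\cS_{z,d,1}=\mathcal W_{z,d}$ if and only if $z\geq d$.
\end{theorem}

The second result describes the relations. It also shows that the assumption $z\leq d$ cannot be relaxed.

\begin{theorem}\label{thm:relations}
\begin{enumerate}[{\upshape(i)}]
\item For $z\leq d$ and any $s\geq1$, all integral relations among the generators of $\cS_{z,d,s}$ follow from~\eqref{eq:assoc}. In particular, Conjecture~\ref{conj}\textup{(ii)} holds.
\item The relations among the generators of $\cS_{d+1,d,1}$, modulo those following from~\eqref{eq:assoc}, form a free abelian group of rank $C_d$.
\end{enumerate}
\end{theorem}

A generating set of relations for arbitrary $z$ is given in Proposition~\ref{prop:allrel}.

\subsection{Removing zeros}\label{sec:introzeros}
The word $u_{k_1}u_0^{m_1}\cdots u_{k_d}u_0^{m_d}$, with all $k_i\geq1$, has \emph{depth} $d$ and $m_1+\dots+m_d$ \emph{zeros}. Its \emph{length} is the sum of these two numbers, and its \emph{weight} is $\sum_i(k_i+m_i)$. We call it a \emph{ballot word} if
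\[
m_1+\dots+m_i<i\qquad\text{for } i=1,\dots,d.
\]

\begin{theorem}\label{thm:zeros}
Let $\eps\in\{0,1\}$. In $\cZ_\eps$, every word $w$ equals an integral linear combination of ballot words whose weight, length and number of zeros are at most those of $w$. If $w$ has depth $d\geq1$ and at least $d$ zeros, then these words can be chosen to have fewer zeros than $w$.
\end{theorem}

Thus a zero can be removed, in every depth, as soon as there are at least as many zeros as non-zero letters. The theorem does not say that the ballot words can be reduced further, and we make no claim about the formal version of Bachmann's conjecture.

\subsection{Quasisymmetric polynomials}
We will see that the groups $\cS_{z,d,s}$ are the homogeneous components of the ideal in $\Z[x_1,\dots,x_d]$ generated by the monomial quasisymmetric polynomials $M_\alpha$ with $\ell(\alpha)\geq s$. This places the problem in a well-developed subject.

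Aval, Bergeron and Bergeron~\cite{ABB} showed that for $s=1$ the quotient by this ideal has dimension $C_d$ over $\Q$, with a monomial basis indexed by Dyck paths. Once the identification is made, the case $s=1$ of Conjecture~\ref{conj}(i) is a consequence of their theorem. Nadeau, Spink and Tewari~\cite{NST} gave an integral theory of the same quotient, based on quasisymmetric divided differences and forest polynomials.

We use their operators. The lemmas in Section~\ref{sec:operators} are essentially due to them, and the first part of Theorem~\ref{thm:basis} is a monomial variant of their description of the polynomial ring. We include the short proofs. What we add is the identification with box products, the compatibility of the basis with the whole chain of ideals indexed by $s$, and the consequences stated above.

\subsection{Overview}
Section~\ref{sec:dictionary} translates box products into polynomials. In Section~\ref{sec:basis} we construct a basis of the polynomial ring that is adapted to all the ideals at once. Theorems~\ref{thm:rank} and~\ref{thm:relations} are deduced in Section~\ref{sec:ranks}, and Theorem~\ref{thm:zeros} in Section~\ref{sec:formal}.

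\section{Box products as polynomials}\label{sec:dictionary}

Iterating~\eqref{eq:stuffle} gives the usual description of the product of two words:
\begin{equation}\label{eq:maps}
a_1\cdots a_r\ast b_1\cdots b_l=\sum_{n}\ \sum_{(f,g)}c_1\cdots c_n .
\end{equation}
Here $f:\{1,\dots,r\}\to\{1,\dots,n\}$ and $g:\{1,\dots,l\}\to\{1,\dots,n\}$ are strictly increasing maps whose images cover $\{1,\dots,n\}$. The letter $c_p$ is $a_i\diamond b_j$ if $p=f(i)=g(j)$. If $p$ lies in only one of the images, then $c_p$ is the corresponding letter $a_i$ or $b_j$.

In particular, the span $\h_{\geq s}$ of the words $u_\alpha$ with $\ell(\alpha)\geq s$ is an ideal of $\h$. The box product is the action of $\h$ on the quotients $\h_{\geq d}/\h_{\geq d+1}$, which explains~\eqref{eq:assoc}.

Write $R_d=\Z[x_1,\dots,x_d]$. For $c\in\Z_{\geq0}^d$ put $x^c=x_1^{c_1}\cdots x_d^{c_d}$ and $|c|=c_1+\dots+c_d$.

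\begin{definition}
For a composition $\alpha$ of length $r$, the \emph{monomial quasisymmetric polynomial} is
\[
M_\alpha=\sum_{1\leq i_1<\dots<i_r\leq d}x_{i_1}^{\alpha_1}\cdots x_{i_r}^{\alpha_r}\in R_d .
\]
We write $M_\alpha^{(d)}$ when the number of variables matters. Let $Q_d\subset R_d$ be the span of all $M_\alpha$. For $s\geq0$, let $I_{d,s}\subset R_d$ be the ideal generated by the $M_\alpha$ with $\ell(\alpha)\geq s$.
\end{definition}

We have $M_\emptyset=1$, and $M_\alpha^{(d)}=0$ if $\ell(\alpha)>d$. The $M_\alpha^{(d)}$ with $\ell(\alpha)\leq d$ are sums over pairwise disjoint non-empty sets of monomials, so they form a basis of $Q_d$.

\begin{proposition}\label{prop:dictionary}
Identify $\h_{\geq d}/\h_{\geq d+1}$ with $R_d$ by
\[
u_{c_1+1}\cdots u_{c_d+1}\longmapsto x^c .
\]
Then $w\mapsto u_\alpha\boxast w$ is multiplication by $M_\alpha$. Consequently, $\mathcal W_{z,d}$ and $\cS_{z,d,s}$ are the components of degree $z$ of $R_d$ and $I_{d,s}$, respectively.
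\end{proposition}

\begin{proof}
Apply~\eqref{eq:maps} to $u_\alpha\ast u_{c_1+1}\cdots u_{c_d+1}$. In the terms with $n=d$, the map $g$ is the identity and $f$ is an arbitrary strictly increasing map. The term belonging to $f$ is obtained by adding $\alpha_i$ to the subscript in position $f(i)$ for every $i$. It therefore corresponds to $x_{f(1)}^{\alpha_1}\cdots x_{f(r)}^{\alpha_r}\,x^c$.
\end{proof}

\section{A basis of the polynomial ring}\label{sec:basis}

From now on $d\geq1$.

\begin{definition}
Let $\cB_d$ be the set of all $m\in\Z_{\geq0}^d$ such that
\begin{equation}\label{eq:ballot}
m_i+m_{i+1}+\dots+m_d\leq d-i\qquad\text{for } i=1,\dots,d .
\end{equation}
Let $\cB_{d,j}$ be the subset on which $|m|=j$. It is empty for $j\geq d$.
\end{definition}

\subsection{Divided differences}\label{sec:operators}

\begin{definition}[\cite{NST}]
For $1\leq i<n$ define the linear map $T_i:R_n\to R_{n-1}$ by
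\begin{multline*}
x_i\,T_if=f(x_1,\dots,x_{i-1},x_i,0,x_{i+1},\dots,x_{n-1})\\
-f(x_1,\dots,x_{i-1},0,x_i,x_{i+1},\dots,x_{n-1}).
\end{multline*}
\end{definition}

On a monomial, $T_i$ merges the positions $i$ and $i+1$ and lowers the degree by one. Explicitly, with $c'=(c_1,\dots,c_{i-1},c_i+c_{i+1}-1,c_{i+2},\dots,c_n)$ we have
\begin{equation}\label{eq:Tmon}
T_i\,x^c=\begin{cases}x^{c'}&\text{if } c_i>0\text{ and }c_{i+1}=0,\\ -x^{c'}&\text{if } c_i=0\text{ and }c_{i+1}>0,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:T}
Let $f\in R_n$ with $n\geq1$.
\begin{enumerate}[{\upshape(i)}]
\item For every composition $\alpha$ and $1\leq i<n$ we have $T_i\bigl(M^{(n)}_\alpha f\bigr)=M^{(n-1)}_\alpha\,T_if$.
\item We have $f\in Q_n$ if and only if $T_if=0$ for all $1\leq i<n$.
\item For $1\leq j<i\leq n-2$ we have $T_iT_jf=T_jT_{i+1}f$.
\end{enumerate}
\end{lemma}

\begin{proof}
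Inserting a zero at any position among the arguments turns $M_\alpha^{(n)}$ into $M_\alpha^{(n-1)}$. This gives (i).

By~\eqref{eq:Tmon}, the equation $T_if=0$ says that the coefficient of $x^c$ in $f$ is unchanged when $c_i$ and $c_{i+1}$ are interchanged, provided that one of them is zero. This holds for all $i$ exactly when the coefficient depends only on the sequence of non-zero entries of $c$. This gives (ii).

For (iii), both sides apply the rule~\eqref{eq:Tmon} to the two disjoint pairs $(c_j,c_{j+1})$ and $(c_{i+1},c_{i+2})$.
\end{proof}

For $m\in\Z_{\geq0}^d$ we write $T^m=T_1^{m_1}T_2^{m_2}\cdots T_d^{m_d}$, whenever this composite is defined on $R_d$.

\begin{lemma}\label{lem:normal}
Let $0\leq j<d$.
\begin{enumerate}[{\upshape(i)}]
\item For $m\in\cB_{d,j}$ the map $T^m:R_d\to R_{d-j}$ is defined. Every composite $T_{i_1}\cdots T_{i_j}:R_d\to R_{d-j}$ equals one of these maps.
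\item The integer matrix $(T^mx^c)_{m,c\in\cB_{d,j}}$ is invertible over $\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $i_a>i_{a+1}$ for some $a$, we rewrite these two factors using Lemma~\ref{lem:T}(iii). This increases the sum of the indices, which is bounded by $jd$. After finitely many steps we therefore have $i_1\leq\dots\leq i_j$, that is, a composite of the form $T^m$.

If $m_i>0$, the last factor $T_i$ to be applied in $T^m$ acts on polynomials in $d-(m_i+\dots+m_d)+1$ variables. So $T^m$ is defined if and only if~\eqref{eq:ballot} holds for all $i$ with $m_i>0$. The inequalities for the remaining $i$ follow from these.

(ii) Let $T^m=T_{i_1}\cdots T_{i_j}$ with $i_1\leq\dots\leq i_j$, so that $x^m=x_{i_1}\cdots x_{i_j}$. By~\eqref{eq:Tmon} we have $T_{i_j}x^m=x_{i_1}\cdots x_{i_{j-1}}$, and induction gives $T^mx^m=1$.

Now suppose that $T^mx^c\neq0$, and regard $x^c$ as a product of $j$ variables. When $T_i$ does not annihilate a monomial, it removes one factor $x_i$ or $x_{i+1}$, and it does not increase the index of any other factor. Hence the factor removed by $T_{i_a}$ had an index $p_a\geq i_a$ in the original monomial $x^c=x_{p_1}\cdots x_{p_j}$. It follows that $\sum_i i\,c_i\geq\sum_i i\,m_i$, with equality only if $c=m$. If we order $\cB_{d,j}$ compatibly with this sum, the matrix is unitriangular.
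\end{proof}

\subsection{The basis}

\begin{theorem}\label{thm:basis}
\begin{enumerate}[{\upshape(i)}]
\item The polynomials
\begin{equation}\label{eq:basis}
M_\alpha\,x^m\qquad\text{with } m\in\cB_d\text{ and }\ell(\alpha)+|m|\leq d
\end{equation}
form a $\Z$-basis of $R_d$.
\item For every $s\geq0$, those with $\ell(\alpha)\geq s$ form a $\Z$-basis of $I_{d,s}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $-1\leq j\leq d-1$ put
\[
F_j=\{f\in R_d\mid T^mf=0\text{ for all }m\in\cB_{d,j+1}\}.
\]
Then $F_{-1}=0$, since $T^0$ is the identity, and $F_{d-1}=R_d$, since $\cB_{d,d}$ is empty. By Lemma~\ref{lem:normal}(i), an element of $F_j$ is annihilated by every composite of $j+1$ of the operators. In particular, the $F_j$ form an increasing filtration.

Let $0\leq j<d$, $f\in F_j$ and $m\in\cB_{d,j}$. Then $T^mf\in R_{d-j}$ is annihilated by all $T_i$, so it lies in $Q_{d-j}$ by Lemma~\ref{lem:T}(ii). We obtain a linear map
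\[
\Theta_j:F_j\longrightarrow\bigoplus_{m\in\cB_{d,j}}Q_{d-j},\qquad f\longmapsto (T^mf)_m,
\]
whose kernel is $F_{j-1}$.

Let $c\in\cB_{d,j}$. Since $x^c$ has degree $j$, Lemma~\ref{lem:T}(i) shows that $M_\alpha x^c\in F_j$ for every $\alpha$, and that
\begin{equation}\label{eq:theta}
\Theta_j\bigl(M_\alpha x^c\bigr)=\bigl(M_\alpha^{(d-j)}\cdot T^mx^c\bigr)_m .
\end{equation}
The $M_\alpha^{(d-j)}$ with $\ell(\alpha)\leq d-j$ form a basis of $Q_{d-j}$. By Lemma~\ref{lem:normal}(ii), the elements~\eqref{eq:theta} with $c\in\cB_{d,j}$ and $\ell(\alpha)\leq d-j$ therefore form a basis of the target of $\Theta_j$. Thus the corresponding polynomials $M_\alpha x^c$ give a basis of $F_j/F_{j-1}$, and (i) follows.

For (ii), let $J$ be the span of the polynomials~\eqref{eq:basis} with $\ell(\alpha)\geq s$. Clearly $J\subset I_{d,s}$. We show that $I_{d,s}\cap F_j\subset J$ by induction on $j$, the case $j=-1$ being trivial.

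Let $f\in I_{d,s}\cap F_j$ and $m\in\cB_{d,j}$. By Lemma~\ref{lem:T}(i) we have $T^mf\in I_{d-j,s}$. Hence every monomial of $T^mf$ involves at least $s$ different variables. Since also $T^mf\in Q_{d-j}$, this polynomial is an integral combination of the $M_\alpha^{(d-j)}$ with $s\leq\ell(\alpha)\leq d-j$. By~\eqref{eq:theta} and Lemma~\ref{lem:normal}(ii), there is a $g\in J\cap F_j$ with $\Theta_j(g)=\Theta_j(f)$. Then $f-g$ lies in $I_{d,s}\cap F_{j-1}$, which is contained in $J$ by induction.
\end{proof}

\begin{example}
We have $\cB_2=\{(0,0),(1,0)\}$. The basis of $\Z[x_1,x_2]$ consists of
\[
1,\quad x_1,\quad x_1^a+x_2^a,\quad (x_1^a+x_2^a)\,x_1,\quad x_1^ax_2^b\qquad(a,b\geq1).
\]
Omitting the first two elements gives a basis of $I_{2,1}$, and the last family is a basis of $I_{2,2}$.
\end{example}

\section{Ranks and relations}\label{sec:ranks}

\subsection{Ranks}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
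The basis~\eqref{eq:basis} is homogeneous. By Proposition~\ref{prop:dictionary} and Theorem~\ref{thm:basis}, the group $\cS_{z,d,s}$ is spanned by part of a basis of $\mathcal W_{z,d}$, so it is a direct summand.

Put $y=t/(1-t)$. The compositions of length $r$ are counted by $y^r$. Hence for every $s\geq0$ the Hilbert series of $I_{d,s}$ is
\begin{equation}\label{eq:hilb}
H_s(t)=\sum_{\substack{r\geq s,\ j\geq0\\ r+j\leq d}}|\cB_{d,j}|\;t^jy^r .
\end{equation}
Since $t^jy^r$ is divisible by $t^{r+j}$, the condition $r+j\leq d$ can be dropped modulo $t^{d+1}$. With $P(t)=\sum_j|\cB_{d,j}|\,t^j$ we get
\begin{equation}\label{eq:cong}
H_s(t)\equiv P(t)\,\frac{y^s}{1-y}\pmod{t^{d+1}}.
\end{equation}
For $s=0$ the left-hand side is $(1-t)^{-d}$. Therefore
\[
P(t)\equiv\frac1{(1-t)^d}-\frac{t}{(1-t)^{d+1}}\pmod{t^{d+1}},
\]
that is, $|\cB_{d,j}|=b_{d,j}$ for $0\leq j\leq d$. Now~\eqref{eq:hilb} becomes~\eqref{eq:rank}.

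Comparing~\eqref{eq:cong} with its case $s=0$, we also find
\[
H_s(t)\equiv\frac{y^s}{(1-t)^d}=\frac{t^s}{(1-t)^{d+s}}\pmod{t^{d+1}}.
\]
The coefficient of $t^z$ on the right is $\binom{z+d-1}{z-s}$, as predicted by Conjecture~\ref{conj}(i).

Finally, the monomials $x^m$ with $m\in\cB_{d,z}$ give a basis of $\mathcal W_{z,d}/\cS_{z,d,1}$. The set $\cB_{d,z}$ is empty for $z\geq d$, and it contains $(z,0,\dots,0)$ for $z<d$.
\end{proof}

\begin{example}
For $d=4$ the non-zero ballot numbers are $1,3,5,5$, and the ranks of $\cS_{z,4,s}$ are as follows.
\[
\begin{array}{c|cccc|ccc}
z&1&2&3&4&5&6&7\\ \hline
s=1&1&5&15&35&56&84&120\\
s=2&0&1&6&21&42&70&106\\
s=3&0&0&1&7&19&38&65\\
s=4&0&0&0&1&4&10&20
\end{array}
\]
The left block consists of the binomial coefficients of Conjecture~\ref{conj}. In the right block the first two rows differ by $14$. In general, \eqref{eq:rank} shows that $\cS_{z,d,2}$ has corank $C_d$ in $\mathcal W_{z,d}$ for all $z\geq d$.
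\end{example}

\begin{remark}
Because $\cS_{z,d,s}$ is a direct summand, \eqref{eq:rank} also gives the dimension of the span of the box products over any field.
\end{remark}

\subsection{Relations}
Fix $s\geq1$, and give $u_\alpha$ the degree $|\alpha|$. By a \emph{relation} among the generators of $\cS_{z,d,s}$ we mean an element of degree $z$ in the kernel of
\[
\mu:\h_{\geq s}\otimes_\Z R_d\longrightarrow R_d,\qquad u_\alpha\otimes f\longmapsto M_\alpha f .
\]
We say that it \emph{follows from}~\eqref{eq:assoc} if it lies in the span $A$ of the elements
\[
(u_\alpha\ast u_\beta)\otimes f-u_\alpha\otimes M_\beta f\qquad(\ell(\alpha)\geq s).
\]
The quotient of $\h_{\geq s}\otimes_\Z R_d$ by $A$ is $\h_{\geq s}\otimes_\h R_d$.

Suppose that $m\in\cB_d$ and $\ell(\alpha)+|m|>d$. Expand $M_\alpha x^m=\sum a_{\beta,n}M_\beta x^n$ in the basis~\eqref{eq:basis}, and put
\[
\rho_{\alpha,m}=u_\alpha\otimes x^m-\sum a_{\beta,n}\,u_\beta\otimes x^n .
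\]
By Theorem~\ref{thm:basis}(ii), only compositions with $\ell(\beta)\geq\ell(\alpha)$ occur. So $\rho_{\alpha,m}$ is a relation if $\ell(\alpha)\geq s$. Its degree is $|\alpha|+|m|$, which is at least $d+1$.

\begin{proposition}\label{prop:allrel}
The kernel of $\mu$ is spanned by $A$ and the elements $\rho_{\alpha,m}$ with $\ell(\alpha)\geq s$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:basis}(i), the monomials $x^m$ with $m\in\cB_d$ generate $R_d$ as an $\h$-module. As $\h_{\geq s}$ is an ideal, every element of $\h_{\geq s}\otimes_\Z R_d$ is congruent modulo $A$ to a combination of tensors $u_\alpha\otimes x^m$ with $\ell(\alpha)\geq s$ and $m\in\cB_d$. Subtracting multiples of the $\rho_{\alpha,m}$, we may also assume that $\ell(\alpha)+|m|\leq d$ in each term. The images of these tensors under $\mu$ are linearly independent by Theorem~\ref{thm:basis}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relations}]
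Part (i) follows from Proposition~\ref{prop:allrel}, since no $\rho_{\alpha,m}$ has degree at most $d$.

For (ii), let $B$ be the span of the $x^m$ with $m\in\cB_d$. We have an exact sequence of graded $\h$-modules
\[
0\longrightarrow N\longrightarrow\h\otimes_\Z B\longrightarrow R_d\longrightarrow0,
\]
and by Theorem~\ref{thm:basis}(i) the elements $\rho_{\alpha,m}$ form a $\Z$-basis of $N$. Each of them has $\alpha\neq\emptyset$, because $|m|<d$. Hence $N\subset\h_{\geq1}\otimes_\Z B$. Tensoring the sequence with $\h_{\geq1}$ over $\h$ gives
\[
\h_{\geq1}\otimes_\h R_d\cong(\h_{\geq1}\otimes_\Z B)/\h_{\geq1}N .
\]
For $s=1$ we conclude that $(\ker\mu)/A\cong N/\h_{\geq1}N$.

The module $N$ vanishes in degrees at most $d$, so $\h_{\geq1}N$ vanishes in degree $d+1$. An element $\rho_{\alpha,m}$ has degree $d+1$ exactly when $\alpha=(1,\dots,1)$ has length $d+1-|m|$. There is one such element for each $m\in\cB_d$, and
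\[
|\cB_d|=\sum_{j=0}^d b_{d,j}=\binom{2d}{d}-\binom{2d}{d-1}=C_d .\qedhere
\]
\end{proof}

\begin{example}
For $d=2$ and $z=3$ the two additional relations are
\[
u_1u_1u_1\boxast u_1u_1=0\qquad\text{and}\qquad u_1u_1\boxast u_2u_1=u_2u_1\boxast u_1u_1 .
\]
For every $d$, the relation belonging to $m=0$ is of the first kind. It only says that a box product vanishes when the first word is longer than the second.
\end{example}

\section{Formal multiple $q$-zeta values}\label{sec:formal}

\subsection{Reduction to ballot words}
Fix $\eps\in\{0,1\}$. Let $\Fil_{z,l,k}\subset\cZ_\eps$ be the span of the words with at most $z$ zeros, length at most $l$ and weight at most $k$. We use two observations. By~\eqref{eq:maps}, each of these three quantities is subadditive under $\ast$. By~\eqref{eq:tau}, the involution $\tau$ preserves weight and depth, and the length of $\tau(w)$ is the sum of the subscripts of $w$.

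For $e\in\Z_{\geq0}^d$ define a linear map $\iota_e:R_d\to\U$ by
\[
\iota_e(x^c)=u_{c_1+1}u_0^{e_1}\cdots u_{c_d+1}u_0^{e_d}.
\]
Every word of depth $d$ in $\U$ can be written uniquely as
\[
\tau\iota_e(x^c)=u_{e_d+1}u_0^{c_d}\cdots u_{e_1+1}u_0^{c_1}.
\]
This word has $|c|$ zeros, length $|c|+d$ and weight $|c|+|e|+d$. It is a ballot word if and only if $c\in\cB_d$. The following proposition is the way in which box products are used in~\cite{Br}.

\begin{proposition}\label{prop:reduce}
Let $f\in I_{d,1}$ be homogeneous of degree $z\geq1$. Then for every $e\in\Z_{\geq0}^d$ the class of $\tau\iota_e(f)$ lies in $\Fil_{z-1,\;z+d,\;z+|e|+d}$.
\end{proposition}

\begin{proof}
We may assume that $f=M_\alpha x^c$ with $\alpha\neq\emptyset$ and $|\alpha|+|c|=z$. Expand $u_\alpha\ast\iota_e(x^c)$ by~\eqref{eq:maps}. Every term has depth at least $d$. The depth equals $d$ exactly when each letter of $u_\alpha$ is merged with a non-zero letter of $\iota_e(x^c)$. As in Proposition~\ref{prop:dictionary}, these terms add up to $\iota_e(f)$. Thus
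\[
u_\alpha\ast\iota_e(x^c)=\iota_e(f)+v,
\]
where each word in $v$ has depth greater than $d$, subscripts summing to $z+d$, and weight at most $z+|e|+d$. The words in $\tau(v)$ then have length $z+d$ and depth greater than $d$, so they have fewer than $z$ zeros.

In $\cZ_\eps$ we have $\tau(a\ast b)=a\ast b=\tau(a)\ast\tau(b)$ for all $a,b\in\U$. Hence
\[
\tau\iota_e(f)=\tau(u_\alpha)\ast\tau\iota_e(x^c)-\tau(v)\qquad\text{in }\cZ_\eps .
\]
The word $\tau(u_\alpha)$ has length and weight $|\alpha|$, and it has $|\alpha|-\ell(\alpha)$ zeros. By subadditivity, the product on the right lies in $\Fil_{z-\ell(\alpha),\,z+d,\,z+|e|+d}$. Since $\ell(\alpha)\geq1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
We use induction on the number $z$ of zeros of $w$. A word without zeros is a ballot word, so let $w=\tau\iota_e(x^c)$ have depth $d$ and $z=|c|\geq1$. By Theorem~\ref{thm:basis} we can write
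\[
x^c=\sum_{m\in\cB_{d,z}}a_m\,x^m+f,
\]
with $a_m\in\Z$ and $f\in I_{d,1}$ homogeneous of degree $z$. Apply $\tau\iota_e$ to this equation. The sum gives ballot words with the same weight, length and number of zeros as $w$. By Proposition~\ref{prop:reduce}, the induction hypothesis applies to $\tau\iota_e(f)$ and expresses it by ballot words with fewer than $z$ zeros, of no greater weight or length than $w$. If $z\geq d$, the sum is empty, which proves the last assertion.
\end{proof}

\begin{example}
Take $d=1$, $e=(1)$ and $f=M_{(1)}=x_1$. We have
\[
u_1\ast u_1u_0=u_2u_0+2u_1u_1u_0+u_1u_0u_1+\eps\,u_1u_1 .
\]
Applying $\tau$ and comparing with $u_1\ast u_2=u_1u_2+u_2u_1+u_3$ gives
\[
u_2u_0=u_3-u_2u_1-\eps\,u_1u_1\qquad\text{in }\cZ_\eps .
\]
For $\eps=1$ this yields the identity $\zeta_q(2,0)=\zeta_q(3)-\zeta_q(2,1)-\zeta_q(1,1)$.
\end{example}

\subsection{Formal multiple Eisenstein series}
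The algebra $\mathcal G^f$ of formal multiple Eisenstein series~\cite{BI} is spanned over $\Q$ by symbols $G^f\binom{k_1,\dots,k_d}{n_1,\dots,n_d}$ with $k_i\geq1$ and $n_i\geq0$. By~\cite[Theorem~6.4]{Bu}, as recalled in~\cite[Section~6]{BI}, there is an isomorphism $\Q\otimes\cZ_0\to\mathcal G^f$ which sends the word $u_{k_1}u_0^{m_1}\cdots u_{k_d}u_0^{m_d}$ to the coefficient of $Y_1^{m_1}\cdots Y_d^{m_d}$ in
\begin{equation}\label{eq:iso}
\sum_{n_1,\dots,n_d\geq0}G^f\binom{k_1,\dots,k_d}{n_1,\dots,n_d}\prod_{i=1}^d\frac{(Y_i-Y_{i-1})^{n_i}}{n_i!}\qquad(Y_0=0).
\end{equation}

\begin{corollary}
The space $\mathcal G^f$ is spanned by the symbols $G^f\binom{k_1,\dots,k_d}{n_1,\dots,n_d}$ with $n_1+\dots+n_i<i$ for $i=1,\dots,d$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:zeros}, the images of the ballot words span $\mathcal G^f$. The first $i$ factors of the product in~\eqref{eq:iso} involve only $Y_1,\dots,Y_i$. So a term can contribute to the coefficient of $Y_1^{m_1}\cdots Y_d^{m_d}$ only if $n_1+\dots+n_i\leq m_1+\dots+m_i$ for all $i$. For a ballot word the right-hand side is less than $i$.
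\end{proof}

\end{document}
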